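\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\def\s{\sigma}
\def\e{\varepsilon}
\def\T{\mathcal{T}}
\title{A Criterion for Links with Many Dealternators to be Non-splittable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Following Adams et al.\ \cite{a}, a link diagram is $m$-almost alternating if changing $m$ crossings, called dealternators, makes it alternating. For $m=0$, a connected diagram always represents a non-splittable link (\cite{m}). For $m=1$, Tsukamoto \cite{t1} proved the same for prime diagrams, apart from two reducible configurations. We give a criterion for every $m$. In its simplest form it says that \emph{a connected diagram represents a non-splittable link if, in one of its Tait graphs, every cycle contains at least two more ordinary crossings than dealternators}. The dealternators need not be isolated from each other, and the number two cannot be lowered for any $m\ge 1$. Our main result, Theorem \ref{ThmMain}, allows any Kauffman state in place of a checkerboard state, and it also detects non-trivial knots. It is stated with its applications in Section \ref{SecResults}.

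The closest earlier results are the following. Feller, Lewark and Lobb \cite{fll} showed that a canonical Seifert surface is quasipositive exactly when every cycle of the Seifert graph has positive weight. For the Seifert state our condition on cycles is theirs. Ozawa \cite{o} treated arbitrary states without loops in which no cycle has edges of both signs; this covers semi-adequate diagrams \cite{th} and homogeneous diagrams \cite{c}. Both \cite{fll} and \cite{o} prove more about the spanning surface than we do. Diagrams with one dealternator, or one reversed twist region, have been studied through the Jones polynomial in \cite{dl, ls, l}, where short paths in the Tait graph also play a role. Recently Riley and Taylor \cite{rt} applied Menasco's method to diagrams whose dealternators are isolated by conditions on the nearby regions. They obtain non-splittability and primeness, and leave non-triviality open for the $m$-almost alternating members of their family. Their hypotheses are of a different kind from ours.

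Our proof uses neither crossing balls nor discharging. We write down an explicit non-zero homology class in the spanning tree complex of Roberts \cite{r}, which is reviewed in Section \ref{SecComplex}. The class is constructed in Section \ref{SecProof}.

\section{The main theorem and its applications}\label{SecResults}

Let $D$ be a connected diagram on $S^2$ of a link $L$, with its regions coloured black and white. A \emph{segment} is an arc of $D$ between consecutive crossings. The diagram is \emph{prime} if no simple closed curve meets it transversely in exactly two points lying on different segments. In a prime diagram two regions have at most one segment in common, and if there are at least two crossings then none is nugatory. We fix a set $\Delta$ of crossings whose change makes $D$ alternating, and call its elements \emph{dealternators}. Every diagram has such a set.

A dealternator $d$ lies in a \emph{trivial clasp} if it is a corner of a bigon region. It lies in a \emph{flyped tongue} if some segment joins $d$ to another crossing $a$ as follows. Let $u$ and $f$ be the black and the white region along this segment. Then the regions opposite to $u$ at $d$ and at $a$ meet at a third crossing, and the regions opposite to $f$ at $d$ and at $a$ meet at a fourth crossing. When $|\Delta|=1$ these are the two reducible configurations of \cite{t1}, under the names used in \cite{t2}.

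\begin{Thm}[\cite{t1, t2}]\label{ThmTs}
Let $D$ be prime with at least two crossings. Suppose that it has one dealternator, which lies in no trivial clasp and no flyped tongue. Then $L$ is non-splittable and is not the trivial knot.
\end{Thm}

A \emph{state} $\s$ of $D$ is a choice of the $A$-smoothing or the $B$-smoothing at each crossing. Its \emph{state graph} $G$ has a vertex for each circle of the smoothed diagram. It has an edge for each crossing, joining the circles which pass that crossing. An edge $e$ has sign $\e(e)=+1$ if $\s$ uses the $A$-smoothing at $e$, and $\e(e)=-1$ otherwise. We write $E_+$ and $E_-$ for the sets of positive and negative edges. The two \emph{Tait graphs} are the graphs of the states whose circles bound the black regions and the white regions, respectively.

A \emph{cycle} has no repeated vertex; loops and pairs of parallel edges are cycles. The \emph{weight} of a cycle is the sum of the signs of its edges. We call a signed graph \emph{$2$-positive} if all its cycles have weight at least $2$, and \emph{$2$-negative} if all its cycles have weight at most $-2$. Two edges belong to the same \emph{block} if they are equal or lie on a common cycle. Our main theorem is the following.

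\begin{Thm}\label{ThmMain}
Let $G$ be a state graph of a connected diagram of a link $L$. If each block of $G$ is $2$-positive or $2$-negative, then $L$ is non-splittable. If in addition $G$ is not a tree, then $L$ is not the trivial knot.
\end{Thm}

For non-splittability we prove more, allowing cycles of both signs in one block.

\begin{Thm}\label{ThmTree}
Let $G$ be a state graph of a connected diagram of a link $L$. Suppose that $G$ has a spanning tree $T_0$ such that $T_0\cup E_+$ is $2$-positive and $T_0\cup E_-$ is $2$-negative. Then $L$ is non-splittable.
\end{Thm}

To restate Theorem \ref{ThmMain} in terms of dealternators, call a cycle in a state graph \emph{sparse} if it has at least two more edges outside $\Delta$ than in $\Delta$.

\begin{Cor}\label{CorSparse}
Suppose that every cycle in some state graph $G$ of $D$ is sparse. Then $L$ is non-splittable, and it is not the trivial knot unless $G$ is a tree.
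\end{Cor}

\begin{proof}
The circles of the state cut $S^2$ into pieces. Each piece consists of regions of one colour, joined through the smoothed crossings. Draw each edge of $G$ as a short arc between the two strands at its crossing; it lies in one piece. Every circle separates $S^2$, so all edges of a cycle, and hence all edges of a block, lie in the same piece.

In a connected alternating diagram the $A$-smoothing joins regions of the same colour at every crossing. So within one piece the edges outside $\Delta$ have one sign and the edges in $\Delta$ have the other. Thus each block is $2$-positive or $2$-negative.
\end{proof}

For a Tait graph this is the criterion stated in the introduction. By using other states we can also extend Theorem \ref{ThmTs} with its hypothesis on each dealternator unchanged. We need the following lemma (compare \cite{dl}).

\begin{Lem}\label{LemShort}
Let $D$ be prime with at least two crossings. If a dealternator $d$ lies on a cycle of length at most $3$ in each Tait graph, then it lies in a trivial clasp or a flyped tongue.
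\end{Lem}

\begin{proof}
Let $C$ and $C'$ be the cycles in the black and the white graph. Drawn on $S^2$, they are simple closed curves which meet only at their common crossings, and there transversely. So they have an even number of crossings in common, hence exactly two, say $d$ and $a$.

Any two edges of such a short cycle are adjacent. Therefore $d$ and $a$ lie on a common black region $u$ and on a common white region $f$. At each of $d$ and $a$ some segment separates $u$ from $f$. Since $D$ is prime, it is the same segment, and it joins $d$ to $a$.

If $C$ has length $2$, the same argument applies to its other vertex in place of $u$, so $f$ is a bigon. Likewise $u$ is a bigon if $C'$ has length $2$. Otherwise the third edges of $C$ and $C'$ complete a flyped tongue.
\end{proof}

The \emph{distance} between crossings $c$ and $c'$ is the least $k$ for which there are crossings $c=c_0,\dots,c_k=c'$ such that any two consecutive ones lie on a common region. Theorem \ref{ThmTs} is the case $|\Delta|=1$ of the next result.

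\begin{Cor}\label{CorFar}
Let $D$ be prime with at least two crossings. Suppose that any two dealternators are at distance at least $5$, and that none lies in a trivial clasp or a flyped tongue. Then $L$ is non-splittable and is not the trivial knot.
\end{Cor}

\begin{proof}
By Lemma \ref{LemShort}, for each $d\in\Delta$ we can choose a Tait graph in which $d$ lies on no cycle of length at most $3$. Call a region \emph{near $d$} if, as a vertex of this graph, it is an end of $d$ or is adjacent to an end of $d$. A crossing on such a region is at distance at most $2$ from $d$. So no crossing lies on regions near two different dealternators. Hence there are states in which the boundary of every near region is a circle. Among these choose one with the most circles, and let $G$ be its graph.

The graph $G$ has no loop. A crossing on a near region is not a loop because it is not nugatory. If any other crossing were a loop, changing its smoothing would give one more circle. Also $G$ is not a tree, since a separating edge of a state graph is a nugatory crossing.

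Let $C$ be a cycle of $G$ containing $j$ dealternators. If $j=0$, then $C$ is sparse because it is not a loop. Suppose that $d\in C\cap\Delta$. The ends of $d$ and their neighbours in $G$ are boundaries of regions near $d$. If $C$ had length at most $3$, it would therefore be a cycle of the Tait graph chosen for $d$, which is impossible. So $C$ is sparse when $j=1$. Finally, no other dealternator lies on a region near $d$. So if $j\ge2$, consecutive dealternators on $C$ are separated by at least two edges, and $C$ has at least $2j\ge j+2$ edges outside $\Delta$. Now apply Corollary \ref{CorSparse}.
\end{proof}

The next corollary, proved at the end of Section \ref{SecProof}, shows that the links we obtain can really need many dealternators.

\begin{Cor}\label{CorDealt}
If every cycle in both Tait graphs of $D$ is sparse, then every diagram of $L$ needs at least $|\Delta|$ crossing changes to become alternating.
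\end{Cor}

For example, this applies when one Tait graph is a large square grid and $\Delta$ is any set of edges far from each other and from the boundary.

We now show that the constant $2$ is best possible. Every connected signed plane graph is a Tait graph of a diagram. A \emph{positive modification} of such a graph is obtained from a connected subgraph by repeatedly adding a positive edge, either in series with an edge or in parallel with a positive edge.

\begin{Prop}\label{PropSharp}
A connected signed plane graph without loops is $2$-positive if and only if all its positive modifications represent non-splittable links. Moreover, for each $m\ge1$ the two-component trivial link has a connected diagram with a Tait graph which has exactly $m$ negative edges and in which every cycle has weight at least $1$.
\end{Prop}

\begin{proof}
Positive modifications of a $2$-positive graph are $2$-positive, so Theorem \ref{ThmMain} gives one implication.

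Take a cycle with $m\ge1$ negative edges and $m+1$ positive edges, in any order, and double two of the positive edges. All cycles of this graph have weight $1$ or $2$. Up to mirror image, its diagram is the numerator closure of a sum of $m$ tangles $-1$, $m-1$ tangles $+1$ and two tangles $1/2$. Flypes and Reidemeister moves reduce it to the closure of $1/2+(-1/2)$, which is the two-component trivial link. This proves the last assertion.

If a graph without loops is not $2$-positive, it has a cycle of weight at most $1$, and this cycle contains a negative edge. Add positive edges in series until the weight is $1$, and then double two positive edges. We obtain one of the graphs just considered.
\end{proof}

Our criterion is sufficient but not necessary. We do not know whether it is enough to assume that no cycle of $G$ has weight $-1$, $0$ or $1$. Nor do we claim that the distance $5$ in Corollary \ref{CorFar} is optimal.

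\section{The spanning tree complex}\label{SecComplex}

We recall the complex of Roberts \cite{r}. It grew out of an idea of Baldwin, Ozsv\'ath and Szab\'o in Heegaard Floer homology; see also \cite{kk}.

Let $D$ be an oriented diagram, for the moment not necessarily connected, with a marked point $p$ on one segment. Take an indeterminate $x_R$ for each region $R$, and let $K$ be the field of rational functions in these indeterminates over $\mathbb{F}_2$. If a circle $\gamma$ of a state avoids $p$, put
\[
[\gamma]=\sum_R x_R\ \ne 0,
\]
where $R$ runs over the regions on the side of $\gamma$ not containing $p$. If a state $\tau$ has exactly two circles, we write $[\tau]$ for $[\gamma]$, where $\gamma$ is the circle avoiding $p$.

Let $CT(D)$ be the vector space over $K$ whose basis is the set of states with one circle. The degree of such a state is the number of its $B$-smoothings minus the number of positive crossings of the oriented diagram. Write $\rho\to\tau$ if $\tau$ is obtained from $\rho$ by changing one $A$-smoothing to a $B$-smoothing. For a one-circle state $\rho$ put
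\begin{equation}\label{EqDiff}
\partial\rho=\sum_{\rho\to\tau\to\rho'}\frac{1}{[\tau]}\,\rho',
\end{equation}
where the sum is over all such paths ending in a one-circle state $\rho'$. The middle state $\tau$ always has two circles. Each $\rho'$ that occurs is reached by two paths, so its coefficient has the form $1/[\tau_1]+1/[\tau_2]$, as in \cite{r}.

\begin{Thm}[\cite{r}; see also \cite{j}]\label{ThmRoberts}
We have $\partial\circ\partial=0$. The dimension of the homology $HT(D)$ in each degree depends only on the oriented link represented by $D$.
\end{Thm}

A disconnected diagram has no one-circle state, and a round circle has exactly one. Hence we have the following.

\begin{Cor}\label{CorVanish}
If $D$ represents a splittable link, then $HT(D)=0$. If it represents the trivial knot, then $\dim HT(D)=1$.
\end{Cor}

Let $\langle\ ,\ \rangle$ be the bilinear form on $CT(D)$ for which the one-circle states are orthonormal, and let $\partial^*$ be the adjoint of $\partial$. Changing all crossings exchanges $A$ and $B$, and leaves the circles and the elements $[\tau]$ unchanged. So by \eqref{EqDiff}, $\partial^*$ is the differential of the mirror diagram. Note that if $\partial^*\theta=0$ and $\langle\psi,\theta\rangle\neq0$, then $\psi$ is not in the image of $\partial$.

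Now let $D$ be connected, and fix a state $\s$ with graph $G$. Call the circle through $p$ the \emph{root}. We identify a set $J$ of edges of $G$ with the subgraph consisting of $J$ and all the vertices. Let $\s_J$ be the state which differs from $\s$ exactly at the crossings in $J$.

\begin{Lem}\label{LemCircles}
\begin{itemize}
\item[(i)] The state $\s_J$ has at least as many circles as $J$ has components, with equality if $J$ is a forest.
\item[(ii)] If $J$ is a forest with two components, then $[\s_J]=\sum_v [v]$, where $v$ runs over the vertices of the component not containing the root.
\end{itemize}
\end{Lem}

\begin{proof}
The changes at $J$ never connect circles from different components of $J$. A change at a crossing between two different circles merges them. This gives (i).

For (ii), regard circles as mod $2$ sums of segments. The circle of $\s_J$ avoiding $p$ is the sum of the circles $v$ in question. For a circle $\gamma$ avoiding $p$, the regions occurring in $[\gamma]$ form the unique mod $2$ chain which has boundary $\gamma$ and omits the two regions at $p$. This chain depends additively on $\gamma$, and $K$ has characteristic $2$.
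\end{proof}

\section{Proof of Theorems \ref{ThmMain} and \ref{ThmTree}}\label{SecProof}

We use the following classical identity.

\begin{Lem}\label{LemLagrange}
Let $a_1,\dots,a_k$ be distinct elements of a field, and let $Q$ be a polynomial of degree at most $k-2$. Then
\[
\sum_{i=1}^k\frac{Q(a_i)}{\prod_{j\ne i}(a_i-a_j)}=0.
\]
\end{Lem}

\begin{proof}
By Lagrange's interpolation formula, the sum is the coefficient of $s^{k-1}$ in $Q(s)$.
\end{proof}

By Lemma \ref{LemCircles}, each spanning tree $T$ of $G$ gives a one-circle state $\s_T$, and each $e\in T$ gives a two-circle state $\s_{T-e}$. Put
\[
f_T(e)=[\s_{T-e}]\neq0,\qquad
c(T)=\prod_{e\in T}f_T(e)^{-\e(e)},\qquad
h(T)=\sum_{e\in T}f_T(e).
\]

Let $T_0$ be a spanning tree such that $H=T_0\cup E_+$ is $2$-positive. Let $N=T_0\cap E_-$, which is the set of negative edges of $H$. Let $\T$ be the set of spanning trees of $H$ which contain $N$. Let $\varphi$ be either the constant function $1$ or the function $h$; the second choice is needed only for non-triviality. Define
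\[
\psi_\varphi=\sum_{T\in\T}\varphi(T)\,c(T)\,\s_T\ \in CT(D).
\]
All these states have the same degree as $\s_{T_0}$. The following claim is where the weights of cycles enter. The degree bound in its proof was suggested by the description of internal zonotopal spaces in \cite{hr}.

\begin{Claim}\label{ClmSums}
Let $U$ be a connected spanning subgraph of $H$ which contains $N$ and has exactly one cycle $C$. Put $C_\pm=C\cap E_\pm$. Then
\begin{align}
&\sum_{e\in C_+}\varphi(U-e)\,c(U-e)=0, \label{EqOne}\\
&\sum_{e\in C_+}\frac{\varphi(U-e)\,c(U-e)}{f_{U-e}(d)}=0
\qquad\text{for each } d\in C_-. \label{EqTwo}
\end{align}
Moreover, if $C$ has odd length, the values $h(U-e)$ for $e\in C_+$ are distinct.
\end{Claim}

\begin{proof}
Let $k$ be the length of $C$. Deleting the edges of $C$ from $U$ leaves trees $Y_1,\dots,Y_k$, which we number cyclically so that $Y_k$ contains the root. Let $e_i$ be the edge of $C$ joining $Y_{i-1}$ to $Y_i$, where $Y_0=Y_k$. Let $a_{e_i}$ be the sum of $[v]$ over the vertices of $Y_1\cup\dots\cup Y_{i-1}$. For $i<j$, the component of $U-e_i-e_j$ not containing the root has the vertices of $Y_i\cup\dots\cup Y_{j-1}$. By Lemma \ref{LemCircles} (ii),
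\[
f_{U-e}(e')=a_e+a_{e'}\qquad\text{for distinct } e,e'\in C.
\]
In particular the elements $a_e$ are distinct. An edge $e'\in U-C$ separates $U$, so for such an edge $f_{U-e}(e')$ does not depend on $e\in C$. Therefore there are $\kappa,\lambda\in K$ such that, for all $e\in C_+$,
\[
c(U-e)=\kappa\,\frac{\prod_{d\in C_-}(a_e+a_d)}{\prod_{e'\in C_+-e}(a_e+a_{e'})},
\qquad h(U-e)=\lambda+k\,a_e .
\]
The second formula gives the last assertion of the claim.

Put $Q(s)=\kappa\prod_{d\in C_-}(s+a_d)$ if $\varphi=1$, and multiply this by $\lambda+ks$ if $\varphi=h$. Then
\[
\varphi(U-e)\,c(U-e)=\frac{Q(a_e)}{\prod_{e'\in C_+-e}(a_e+a_{e'})}.
\]
We check that $\deg Q\le|C_+|-2$. If $\varphi=1$, or if $k$ is even and so vanishes in $K$, then $\deg Q\le|C_-|\le|C_+|-2$ because $H$ is $2$-positive. If $k$ is odd, then the weight of $C$ is odd, hence at least $3$, and $\deg Q\le|C_-|+1\le|C_+|-2$.

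Now Lemma \ref{LemLagrange} applied to $Q$ gives \eqref{EqOne}. Applied to the polynomial $Q(s)/(s+a_d)$, it gives \eqref{EqTwo}.
\end{proof}

\begin{Claim}\label{ClmCycle}
We have $\partial\psi_\varphi=0$.
\end{Claim}

\begin{proof}
Let $T\in\T$. The crossings at which $\s_T$ has the $A$-smoothing are the positive edges outside $T$ and the edges of $N$. So the paths $\s_T\to\tau\to\rho'$ in \eqref{EqDiff} are of two kinds. We show that each kind contributes zero to $\partial\psi_\varphi$.

\vspace{2mm}\noindent{\bf Case 1.} \emph{$\tau=\s_{T+e}$ for a positive edge $e\notin T$.}
Then $U=T+e$ is a subgraph as in Claim \ref{ClmSums}. Fix $U$, and let $C$ be its cycle. The trees $T\in\T$ with $\s_T\to\s_U$ are exactly the trees $U-e$ with $e\in C_+$. The factor $1/[\s_U]$ and the possible states $\rho'$ depend only on $U$. So the contribution of all paths through $\s_U$ is a multiple of the sum \eqref{EqOne}, and it vanishes.

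\vspace{2mm}\noindent{\bf Case 2.} \emph{$\tau=\s_{T-d}$ for an edge $d\in N$.}
The second step either adds a positive edge to $T-d$ or deletes another edge of $N$. Since $\rho'$ has one circle, Lemma \ref{LemCircles} (i) shows that it adds a positive edge joining the two components of $T-d$. Thus $\rho'=\s_{T'}$, where $T'$ is a spanning tree of $H$ containing every edge of $N$ except $d$.

Fix $T'$. It determines $d$, and $U=T'+d$ is a subgraph as in Claim \ref{ClmSums} whose cycle $C$ contains $d$. The paths of this kind which end at $\s_{T'}$ are
\[
\s_{U-e}\to\s_{U-e-d}\to\s_{T'},\qquad e\in C_+,
\]
and such a path carries the factor $1/f_{U-e}(d)$. So their total contribution is $\s_{T'}$ times the sum \eqref{EqTwo}, and it vanishes.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ThmTree}.}
By Claim \ref{ClmCycle}, $\partial\psi_1=0$. In the mirror diagram the same circles form a state whose graph is $G$ with all signs reversed. Since $T_0\cup E_-$ is $2$-negative, Claim \ref{ClmCycle} applies there too. It shows that
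\[
\theta_{T_0}=\sum_{T\in\T^*}c(T)^{-1}\s_T
\qquad\text{satisfies}\qquad \partial^*\theta_{T_0}=0,
\]
where $\T^*$ is the set of spanning trees of $T_0\cup E_-$ which contain $T_0\cap E_+$.

A tree in $\T\cap\T^*$ contains both the negative and the positive edges of $T_0$, so it equals $T_0$. Therefore $\langle\psi_1,\theta_{T_0}\rangle=1$, and $\psi_1$ is not a boundary. Thus $HT(D)$ is non-zero in the degree of $\s_{T_0}$. By Corollary \ref{CorVanish}, $L$ is non-splittable.
\qed

\vspace{3mm}\noindent{\bf Proof of Theorem \ref{ThmMain}.}
A block without cycles is a single edge and belongs to every spanning tree; we count it as $2$-positive only. Call a spanning tree \emph{admissible} if it contains all negative edges of the $2$-positive blocks and all positive edges of the $2$-negative blocks. These edges contain no cycle, so an admissible tree $T_0$ exists.

On a $2$-negative block, $T_0\cup E_+$ coincides with $T_0$. So every cycle of $T_0\cup E_+$ lies in a $2$-positive block, and $T_0\cup E_+$ is $2$-positive. Likewise $T_0\cup E_-$ is $2$-negative. By Theorem \ref{ThmTree}, $L$ is non-splittable.

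Now assume that $L$ is a knot and that $G$ is not a tree.

\vspace{2mm}\noindent{\bf Case 1.} \emph{$G$ is not bipartite.}
Then there is an edge $e\notin T_0$ such that the cycle $C$ of $U=T_0+e$ has odd length. Passing to the mirror image if necessary, we may assume that $e$ is positive. Since $|C_+|\ge2$, Claim \ref{ClmSums} shows that $h$ is not constant on $\T$. So $\psi_1$ and $\psi_h$ are linearly independent, and both lie in the kernel of $\partial$.

Every $T\in\T$ agrees with $T_0$ on the $2$-negative blocks and has the same negative edges as $T_0$. So $T$ is admissible, and the preceding proof gives an element $\theta_T$ with $\partial^*\theta_T=0$. The only tree of $\T$ which occurs in $\theta_T$ is $T$ itself. Hence no non-zero combination of the states $\s_T$ with $T\in\T$ is a boundary. It follows that $\dim HT(D)\ge2$, and $L$ is non-trivial by Corollary \ref{CorVanish}.

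\vspace{2mm}\noindent{\bf Case 2.} \emph{$G$ is bipartite.}
Here the assertion follows from known results. Colour the pieces into which the circles of $\s$ cut $S^2$ alternately dark and light. Orient the circles of one vertex class as boundaries of their dark sides, and those of the other class as boundaries of their light sides. The two strands at each crossing are then parallel. So $\s$ is the Seifert state for an orientation of $D$, and $\e$ is the usual sign of a crossing.

The canonical Seifert surface $S$ is an iterated Murasugi sum of the canonical surfaces of the blocks of $G$ (\cite{c}). By \cite[Theorem B]{fll}, a canonical surface is quasipositive if all cycles of its Seifert graph have positive weight. So each summand is quasipositive or is the mirror image of a quasipositive surface, and therefore has maximal Euler characteristic (\cite{ru}). A Murasugi sum of minimal genus Seifert surfaces has minimal genus (\cite{g}). Since $S$ is homotopy equivalent to $G$, it is not a disk. Hence $L$ has positive genus.
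\qed

\vspace{3mm}\noindent{\bf Proof of Corollary \ref{CorDealt}.}
We use the familiar bound on homological width by the number of dealternators (compare \cite{ck}). Put $m=|\Delta|$. Name the colours so that the $B$-smoothing joins black regions at the crossings outside $\Delta$; at the dealternators it then joins white regions. In a one-circle state, the crossings at which black regions are joined form a spanning tree of the black Tait graph. If this tree has $b$ edges, of which $k$ are dealternators, then the state has $b+m-2k$ smoothings of type $B$. Here $b$ does not depend on the state, and $0\le k\le m$. So, for any connected diagram with $m$ dealternators, the degrees in which $HT$ is non-zero differ by at most $2m$.

Under our hypothesis the black Tait graph is $2$-positive and the white one is $2$-negative. In each of them an admissible tree contains $\Delta$. These two trees give one-circle states with $k=m$ and $k=0$, respectively. By the proof of Theorem \ref{ThmTree}, $HT(D)$ is non-zero in both degrees, which differ by $2m$. Every diagram of $L$ is connected, since $L$ is non-splittable. By Theorem \ref{ThmRoberts} and the first paragraph, it has at least $m$ dealternators.
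\qed

\begin{thebibliography}{99}

\bibitem{a} C. Adams, J. Brock, J. Bugbee, T. Comar, K. Faigin, A. Huston, A. Joseph and D. Pesikoff, \emph{Almost alternating links}, Topology Appl. {\bf 46} (1992), 151--165.

\bibitem{ck} A. Champanerkar and I. Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. {\bf 137} (2009), 2157--2167.

\bibitem{c} P. R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) {\bf 39} (1989), 535--552.

\bibitem{dl} O. T. Dasbach and A. M. Lowrance, \emph{Invariants for Turaev genus one links}, Comm. Anal. Geom. {\bf 26} (2018).

\bibitem{fll} P. Feller, L. Lewark and A. Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. {\bf 385} (2023); arXiv:1809.06692.

\bibitem{g} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. {\bf 20} (1983), 131--143.

\bibitem{hr} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. {\bf 227} (2011), 847--894.

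\bibitem{j} T. C. Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, J. Knot Theory Ramifications {\bf 22} (2013); arXiv:1109.1805.

\bibitem{kk} D. Kriz and I. Kriz, \emph{A spanning tree cohomology theory for links}, Adv. Math. {\bf 255} (2014), 414--454.

\bibitem{l} C. R. S. Lee, \emph{Jones slopes and coarse volume of near-alternating links}, arXiv:1708.04900.

\bibitem{ls} A. M. Lowrance and D. Spyropoulos, \emph{The Jones polynomial of an almost alternating link}, New York J. Math. {\bf 23} (2017), 1611--1639.

\bibitem{m} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology {\bf 23} (1984), 37--44.

\bibitem{o} M. Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. {\bf 91} (2011), 391--404.

\bibitem{rt} H. Riley and S. Taylor, \emph{Raccoon diagrams for knots and links}, arXiv:2612.02181.

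\bibitem{r} L. P. Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol. {\bf 19} (2015), 1--59; arXiv:1109.0508.

\bibitem{ru} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. {\bf 29} (1993), 51--59.

\bibitem{th} M. B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. {\bf 93} (1988), 285--296.

\bibitem{t1} T. Tsukamoto, \emph{A criterion for almost alternating links to be non-splittable}, Math. Proc. Cambridge Philos. Soc. {\bf 137} (2004), 109--133; arXiv:math/9905172.

\bibitem{t2} T. Tsukamoto, \emph{The almost alternating diagrams of the trivial knot}, J. Topol. {\bf 2} (2009), 77--104; arXiv:math/0605018.

\end{thebibliography}
\end{document}
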